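\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\KS}{\mathsf{KS}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

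\title[Harmonic maps from $\RCD(K,N)$ to $\CAT(0)$ spaces: a short proof]
{Lipschitz continuity and Bochner inequality for harmonic maps from
$\RCD(K,N)$ to $\CAT(0)$ spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mondino--Semola and Gigli that harmonic
maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces are locally Lipschitz. The same
argument gives the Bochner--Eells--Sampson inequality with Hessian-type term.
We show by induction that bounds of the form $\dist_Y(u(x),u(y))\le a(x)+b(y)$
persist when $a$ and $b$ evolve by the heat flow. The proof uses no Hopf--Lax
semigroup, no perturbation or maximum principle, and no a priori continuity of
the map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a simpler proof of the interior regularity
of harmonic maps from spaces with synthetic lower Ricci curvature bounds into
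metric spaces of non-positive curvature.
\medskip

Let $u$ be a smooth harmonic map from a manifold with $\mathrm{Ric}\ge K$ to a
manifold with non-positive sectional curvature. Eells and Sampson \cite{ES}
showed that
\[
\tfrac12\Delta|\di u|_{\sf HS}^2\ge K|\di u|_{\sf HS}^2\,,
\]
and an interior gradient bound follows. Since the bound involves only curvature
and dimension, one expects it to survive when the spaces are singular.
Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS} proved Lipschitz
continuity for singular targets, and Zhang--Zhu \cite{ZZ} allowed the source to
be an Alexandrov space. For smooth sources, Zhang--Zhong--Zhu \cite{ZZZ} found a
Bochner inequality for the pointwise Lipschitz constant
\[
\lip u(x):=\limsup_{y\to x}\frac{\dist_Y(u(x),u(y))}{\dist(x,y)}\,.
\]

For $\RCD(K,N)$ sources, the energy was constructed by Gigli--Tyulenev
\cite{GT}, and H\"older continuity of minimizers is due to Guo \cite{Guo}.
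Lipschitz continuity was then proved independently by Mondino--Semola \cite{MS}
and by Gigli \cite{Gigli}. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space, with $K\in\R$ and
$1\le N<\infty$, and let $(Y,\dist_Y)$ be a $\CAT(0)$ space. Every harmonic map
$u:\Omega\to Y$ on an open set $\Omega\subset X$ has a locally Lipschitz
representative. If $B_{2R}(q)\Subset\Omega$ and $0<R\le1$, then
\begin{equation}\label{eq:main}
\dist_Y(u(x),u(y))\le C(K,N)\left(\fint_{B_R(q)}|\di u|\di\meas\right)\dist(x,y)
\quad\text{for all $x,y\in B_{R/4}(q)$}\,.
\end{equation}
\end{theorem}

By the Cauchy--Schwarz inequality this contains \cite[Theorem 1.1]{MS}. There
the estimate is stated on $B_{R/16}(q)$, with the $L^2$ average of $|\di u|$, an
additional oscillation term, and a constant that may depend on $R$. We also
recover the second main result of \cite{MS}.

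\begin{theorem}\label{thm:bochner}
Under the assumptions of Theorem \ref{thm:main},
$\lip u\in W^{1,2}_\loc(\Omega)\cap L^\infty_\loc(\Omega)$ and, in the sense of
distributions on $\Omega$,
\begin{equation}\label{eq:bochner}
\Delta\frac{(\lip u)^2}{2}\ge|\nabla\lip u|^2+K(\lip u)^2\,.
\end{equation}
\end{theorem}

The proofs in \cite{MS} and \cite{Gigli} follow the scheme of \cite{ZZ}, and so
do the recent extensions to the heat flow \cite{HZZ} and to $\CAT(\kappa)$
targets \cite{Gen}. The elementary approach of Lin--Wang \cite{LW} concerns
smooth sources. The scheme of \cite{ZZ} is to bound the Laplacian of the
Hopf--Lax type function
\[
x\mapsto\sup_y\left\{\dist_Y(u(x),u(y))-\frac{\dist^2(x,y)}{2t}\right\}\,.
\]
Harmonicity gives information only at almost every point, while the maximizer
$y$ might fall in the exceptional set. To move it out of that set, \cite{MS} and
\cite{Gigli} develop estimates of Alexandroff--Bakelman--Pucci type, based on
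optimal maps and regular Lagrangian flows. The argument below never selects a
maximizer, so this difficulty does not arise.

\subsection*{Strategy of the proof}

In this outline we take $K=0$ and ignore the boundary of $\Omega$. Set
$F(x,y):=\dist_Y(u(x),u(y))$. Harmonicity and the $\CAT(0)$ condition give
\begin{equation}\label{eq:introstep}
F(x,y)^2\le F(x,y)\int F\di\Pi+D_t(x)+D_t(y)\,,\qquad \|D_t\|_{L^1}=o(t)\,,
\end{equation}
for every coupling $\Pi$ of the heat kernels at time $t$ centred at $x$ and $y$.
The Ricci bound provides a coupling that does not increase distances.

Suppose that $F(x,y)\le a(x)+b(y)$ whenever $\dist(x,y)<r$. The integral of the
right-hand side against $\Pi$ depends only on the marginals. Hence
\eqref{eq:introstep} returns a bound \emph{of the same form}, with $a$ and $b$
replaced by $P_ta$ and $P_tb$ plus a multiple of $D_t$. We repeat this step
$T/t$ times. The heat flow preserves mass, so the accumulated error has $L^1$
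norm $(T/t)\,o(t)$ and disappears as $t\to0$. We are left with
\begin{equation}\label{eq:introprop}
F(x,y)\le P_Ta(x)+P_Tb(y)\qquad\text{whenever $\dist(x,y)<r$}\,.
\end{equation}

Both theorems follow from \eqref{eq:introprop}. By the triangle inequality, we
may take $a=b$ to be a multiple of $r$ times the approximate energy density at
scale comparable to $r$. Since $P_T$ maps $L^1$ to $L^\infty_\loc$, this gives
the Lipschitz bound. We may also take $a(x)=\sup_{B_r(x)}F(x,\cdot)$ and $b=0$.
This gives $\lip u\le P_T\lip u$, which is the Bochner inequality.
\smallskip

Several ingredients come from earlier work. Inequality \eqref{eq:introstep} is
an $L^1$ version of a pointwise asymptotic estimate of Zhang--Zhu \cite{ZZ}. Its
formulation through heat kernels and their couplings is taken from \cite{MS};
see also \cite{Gigli}. Sturm \cite{Sturm05} iterated Wasserstein-contractive
Markov kernels to obtain Lipschitz bounds for a nonlinear semigroup defined by
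barycentres. Couplings were applied to harmonic maps earlier by Kendall
\cite{Kendall}. Summing consistency errors along a contraction semigroup is the
usual mechanism behind product formulas \cite{Chernoff}. The contribution of
this note is to apply such an iteration directly to energy minimizers, where it
replaces the Hamilton--Jacobi and perturbation arguments altogether.

The results used without proof are listed in Section \ref{sec:prel}. None of
them concerns the regularity of harmonic maps into metric spaces.

\section{Preliminaries}\label{sec:prel}

\subsection{Analysis on $\RCD(K,N)$ spaces}

Throughout, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space with $\supp\meas=X$ and
more than one point. It is proper and geodesic. The letter $C$ denotes constants
that depend only on $K$ and $N$. For $f\in W^{1,2}_\loc(\Omega)$ and
$h\in L^1_\loc(\Omega)$, we write $\Delta f\ge h$ if
\[
-\int\nabla f\cdot\nabla\varphi\di\meas\ge\int h\varphi\di\meas
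\quad\text{for all non-negative $\varphi\in\Lip_c(\Omega)$}\,.
\]
We use the following standard facts.
\medskip

\textbf{(A) Volume growth} \cite{Sturm06}. For $0<r\le s$,
\begin{equation}\label{eq:BG}
\meas(B_s(x))\le (s/r)^Ne^{Cs}\,\meas(B_r(x))\,.
\end{equation}

\textbf{(B) Heat kernel} \cite{AGS,AGMR,JLZ}. The heat flow is a strongly
continuous contraction semigroup on $L^1$ and $L^2$. It has a continuous
symmetric kernel $p_t$, and $P_t\delta_x:=p_t(x,\cdot)\meas$ is a probability
measure. For a bounded or non-negative Borel function $f$, we define
$P_tf(x):=\int f\di P_t\delta_x$ at every point. If $f$ is bounded, then $P_tf$
is Lipschitz for $t>0$. For $0<t\le1$,
\begin{equation}\label{eq:gauss}
p_t(x,y)\le\frac{C}{\meas(B_{\sqrt t}(x))}
\exp\left(-\frac{\dist^2(x,y)}{5t}\right)\,.
\end{equation}
Summing over annuli with \eqref{eq:BG} gives
$\int\dist^4(x,\cdot)\di P_t\delta_x\le C_0t^2$, where $C_0=C_0(K,N)$. Hence
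\begin{equation}\label{eq:tail}
P_t\delta_x\big(X\setminus B_\rho(x)\big)\le C_0t^2/\rho^4
\qquad\text{for $0<t\le1$ and $\rho>0$}\,.
\end{equation}

\textbf{(C) Contraction in $W_\infty$} \cite[Theorem 4.4]{Savare}. For all
$x,y\in X$ and $t>0$ there is a coupling $\Pi$ of $P_t\delta_x$ and
$P_t\delta_y$ such that
\[
\dist(x',y')\le e^{-Kt}\dist(x,y)\qquad\text{for $\Pi$-a.e. $(x',y')$}\,.
\]

\textbf{(D) Blow-ups.} There is an integer $1\le n\le N$ such that, for
$\meas$-a.e. $x$, the spaces $(X,\dist/r,\meas/\meas(B_r(x)),x)$ converge as
$r\to0$ to $(\R^n,|\cdot|,\mathcal L^n/\omega_n,0)$ \cite{MN,BS}. Heat kernels
converge under this convergence \cite[Theorem 3.3]{AHT}. Set
$\gamma(s):=\omega_n(4\pi)^{-n/2}e^{-s^2/4}$. Then, for a.e. $x$ and all $s>0$,
as $r\to0$,
\begin{equation}\label{eq:blowup}
\frac{\meas(B_{sr}(x))}{\meas(B_r(x))}\to s^n\,,\qquad
\sup_{y\in B_{sr}(x)}\Big|\meas(B_r(x))\,p_{r^2}(x,y)
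-\gamma\big(\dist(x,y)/r\big)\Big|\to0\,.
\end{equation}

\textbf{(E) Cut-off functions} \cite[Lemma 3.1]{MN}. If $U\Subset V$ are open
sets, there is $\chi\in\Lip_c(V)$ with $0\le\chi\le1$, $\chi=1$ on $U$ and
$\Delta\chi\in L^\infty$.
\medskip

\textbf{(F) Subharmonic functions.} A non-negative $g\in W^{1,2}_\loc(\Omega)$
with $\Delta g\ge0$ is locally essentially bounded. This holds on any space
that is locally doubling and supports a local Poincar\'e inequality
\cite[Chapter 8]{BB}, and hence on $X$ \cite{Rajala}.

\subsection{Energy and harmonic maps}

As usual, $\CAT(0)$ spaces are complete, and maps are Borel with separable
range. Any four points $y_1,y_2,y_1',y_2'\in Y$ satisfy Reshetnyak's inequality
\cite[Proposition 2.4]{Sturm03}:
\begin{equation}\label{eq:resh}
\dist_Y^2(y_1,y_2')+\dist_Y^2(y_2,y_1')\le
\dist_Y^2(y_1,y_1')+\dist_Y^2(y_2,y_2')+2\dist_Y(y_1,y_2)\dist_Y(y_1',y_2')\,.
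\end{equation}

Our results are local, so we take $\Omega$ bounded. For $u\in L^2(\Omega,Y)$ and
$B_r(x)\subset\Omega$, let
\[
k_r[u](x):=\left(\fint_{B_r(x)}\frac{\dist_Y^2(u(x),u(y))}{r^2}
\di\meas(y)\right)^{1/2}\,.
\]
The Korevaar--Schoen space $\KS^{1,2}(\Omega,Y)$ consists of the maps $u$ with
\[
\mathrm E(u):=\sup_{\varphi\in C_c(\Omega,[0,1])}\ \limsup_{r\to0}
\int\varphi\,k_r^2[u]\di\meas<\infty\,.
\]
By \cite[Theorem 5.7 and Proposition 6.7]{GT}, every such map has an energy
density $\en[u]=|\di u|_{\sf HS}^2\in L^1(\Omega)$, and
\begin{equation}\label{eq:GT}
(n+2)k_r^2[u]\to\en[u]\quad\text{a.e. and in $L^1_\loc(\Omega)$}\,,\qquad
(n+2)\mathrm E(u)=\int_\Omega\en[u]\di\meas\,.
\end{equation}
Moreover $|\di u|^2\le\en[u]\le n|\di u|^2$, where $|\di u|$ is the minimal weak
upper gradient. In the scalar case $\KS^{1,2}(\Omega,\R)=W^{1,2}(\Omega)$ and
$\en[f]=|\nabla f|^2$.

\begin{definition}
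A map $u\in\KS^{1,2}(\Omega,Y)$ is \emph{harmonic} if
$\mathrm E(u)\le\mathrm E(v)$ for every $v\in\KS^{1,2}(\Omega,Y)$ that agrees
with $u$ outside a compact subset of $\Omega$.
\end{definition}

This includes the solutions of the Dirichlet problem considered in
\cite{GT,MS}, because such a modification leaves the boundary values unchanged.

\section{Auxiliary results}

From now on $u:\Omega\to Y$ is harmonic, $\en:=\en[u]$, and
$F(x,y):=\dist_Y(u(x),u(y))$. The goal of this section is to prove
\eqref{eq:introstep}.

The first lemma goes back to \cite{GS}; see \cite{GN,MS} for $\RCD$ sources. We
include a direct proof, since the exact constant $2$ is needed.

\begin{lemma}\label{lem:sub}
Let $o\in Y$ and $g:=\dist_Y(u,o)$. Then
$g\in W^{1,2}(\Omega)\cap L^\infty_\loc(\Omega)$, $|\nabla g|^2\le\en$, and
\[
\Delta g^2\ge2\en\qquad\text{on $\Omega$}\,.
\]
\end{lemma}

\begin{proof}
Since $|g(x)-g(y)|\le F(x,y)$, we have $g\in W^{1,2}(\Omega)$ and
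$|\nabla g|^2\le\en$.

Let $\alpha:\Omega\to[0,1]$ be Borel, equal to $1$ outside a compact set, and
such that $\alpha g\in W^{1,2}(\Omega)$. Let $v(x)$ be the point at distance
$\alpha(x)g(x)$ from $o$ on the geodesic from $o$ to $u(x)$. We compare the
triangle $o,u(x),u(y)$ with a Euclidean one. The law of cosines gives
\begin{equation}\label{eq:cos}
\dist_Y^2(v(x),v(y))\le\alpha(x)\alpha(y)\Big[F^2(x,y)-|g(x)-g(y)|^2\Big]
+|(\alpha g)(x)-(\alpha g)(y)|^2\,.
\end{equation}
The term in square brackets is non-negative. Thus $v\in\KS^{1,2}(\Omega,Y)$, and
minimality gives $\int\en\di\meas\le\int\en[v]\di\meas$. Fix a non-negative
$\varphi\in\Lip_c(\Omega)$ and a small $\eps>0$. We make two choices of
$\alpha$.

First let $\alpha g=(g-\eps\varphi)^+$, with $\alpha=1$ where $g=0$. We bound
$\alpha(x)\alpha(y)$ by $1$ in \eqref{eq:cos}, average over $y\in B_r(x)$ and
use \eqref{eq:GT}. This gives
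\[
\en[v]\le\en-|\nabla g|^2+|\nabla(g-\eps\varphi)|^2\,.
\]
Hence $\int|\nabla g|^2\di\meas\le\int|\nabla(g-\eps\varphi)|^2\di\meas$.
Letting $\eps\to0$ we get $\Delta g\ge0$, so $g$ is locally bounded by (F).

Next let $\alpha=1-\eps\varphi$. As $\alpha$ is continuous, \eqref{eq:cos} and
\eqref{eq:GT} now give
\[
\en[v]\le\alpha^2\big(\en-|\nabla g|^2\big)+|\nabla(\alpha g)|^2
=\alpha^2\en+\alpha\,\nabla\alpha\cdot\nabla g^2+g^2|\nabla\alpha|^2\,.
\]
Therefore
$0\le-\eps\int(2\varphi\en+\nabla\varphi\cdot\nabla g^2)\di\meas+O(\eps^2)$,
which proves the claim.
\end{proof}

For the rest of the note we fix a ball $B_{2R}(q)\Subset\Omega$ with $0<R\le1$,
and we set
\[
U:=B_{3R/2}(q)\,.
\]
By Lemma \ref{lem:sub}, $u$ is essentially bounded on $B_{2R}(q)$. We redefine
it to be constant on a null set and outside $B_{2R}(q)$, so that it becomes a
bounded map on all of $X$. Then $F\le\Lambda$ on $X\times X$ for some
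$\Lambda<\infty$, which will not enter the final estimates. We write
$k_r:=k_r[u]$ for the extended map. It satisfies $k_r\le\Lambda/r$, and
$(n+2)k_r^2\to\en$ in $L^1(U)$.

The next lemma compares the energy density with heat kernel averages. It is an
$L^1$ counterpart of a pointwise expansion in \cite[Section 3]{MS}.

\begin{lemma}\label{lem:var}
Let $V_t(x):=\int F^2(x,\cdot)\di P_t\delta_x$. Then $(V_t/t-2\en)^+\to0$ in
$L^1(U)$ as $t\to0$.
\end{lemma}

\begin{proof}
Write $t=r^2\le1$. Let $\eta_r(x)$ be the least non-negative number such that
\[
\meas(B_r(x))\,p_{r^2}(x,y)\le\Gamma_{r,x}\big(\dist(x,y)/r\big)
\quad\text{for all $y$}\,,\qquad
\Gamma_{r,x}(s):=\gamma(s)+\eta_r(x)e^{-s^2/6}\,.
\]
By \eqref{eq:gauss}, $\eta_r\le C$. Using \eqref{eq:blowup} on $B_{sr}(x)$ and
\eqref{eq:gauss} outside it, we get
$\limsup_{r\to0}\eta_r(x)\le Ce^{-s^2/30}$ for every $s>0$. Thus $\eta_r\to0$
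a.e.

Since $\Gamma_{r,x}(\sigma)=-\int_\sigma^\infty\Gamma_{r,x}'(s)\di s$, Fubini's
theorem gives
\begin{equation}\label{eq:layer}
\frac{V_t(x)}t\le\int_0^\infty w_r(x,s)\,k_{sr}^2(x)\di s\,,\qquad
w_r(x,s):=-\Gamma_{r,x}'(s)\,s^2\,\frac{\meas(B_{sr}(x))}{\meas(B_r(x))}\,.
\end{equation}
By \eqref{eq:BG}, $0\le w_r(x,s)\le W(s):=Cs^3(1+s)^Ne^{Cs-s^2/6}$, and $W$ is
integrable. By \eqref{eq:blowup}, $w_r(x,s)\to w(s):=-\gamma'(s)s^{n+2}$ for
a.e. $x$. Also
\[
\int_0^\infty w\di s=(n+2)\int_0^\infty\gamma(s)s^{n+1}\di s
=\frac{n+2}{n}\int_{\R^n}|\xi|^2\frac{e^{-|\xi|^2/4}}{(4\pi)^{n/2}}\di\xi
=2(n+2)\,.
\]
So the $L^1(U)$ distance from $2\en$ to the integral in \eqref{eq:layer} is at
most
\[
\int_0^\infty W(s)\Big\|k_{sr}^2-\frac{\en}{n+2}\Big\|_{L^1(U)}\di s
+\int_U\frac{\en(x)}{n+2}\int_0^\infty|w_r(x,s)-w(s)|\di s\di\meas(x)\,.
\]
The norm $\|k_\sigma^2\|_{L^1(U)}$ is bounded for $\sigma\in(0,\infty)$, because
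it converges as $\sigma\to0$ and $k_\sigma\le\Lambda/\sigma$. Both terms
therefore tend to $0$ by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:step}
There are Borel functions $D_t:X\to[0,\infty]$, with $\|D_t\|_{L^1}=o(t)$ as
$t\to0$, such that
\begin{equation}\label{eq:step}
F(x,y)^2\le F(x,y)\int F\di\Pi+D_t(x)+D_t(y)
\end{equation}
for all $x,y\in U$, all $t>0$ and every coupling $\Pi$ of $P_t\delta_x$ and
$P_t\delta_y$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $o\in u(X)$ let $f_o:=\dist_Y^2(u,o)\le\Lambda^2$. Take
$\chi\in\Lip_c(B_{2R}(q))$ as in (E), with $\chi=1$ on $U$. By Lemma
\ref{lem:sub} and the Leibniz rule, on all of $X$ we have
\[
\Delta(\chi f_o)\ge2\chi\en+2\nabla\chi\cdot\nabla f_o+f_o\Delta\chi
\ge h:=2\chi\en-4\Lambda|\nabla\chi|\sqrt\en-\Lambda^2|\Delta\chi|\,.
\]
The function $h\in L^1(X)$ does not depend on $o$, and $h=2\en$ a.e. on $U$. Let
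$H_t$ be a finite Borel representative of $\int_0^tP_sh\di s$. Then $H_t/t\to h$
in $L^1(X)$.

Let $\psi\in\Lip_c(X)$ be non-negative. The function $P_s\psi$ is non-negative
and Lipschitz, and $\chi f_o$ and $h$ have compact support. We may thus test the
inequality above with $P_s\psi$:
\[
\frac{\di}{\di s}\int\chi f_o\,P_s\psi\di\meas
=-\int\nabla(\chi f_o)\cdot\nabla P_s\psi\di\meas\ge\int h\,P_s\psi\di\meas\,.
\]
Integrating in $s$, we get $P_t(\chi f_o)\ge\chi f_o+H_t$ a.e. Since
$f_o\ge\chi f_o$, with equality on $U$, it follows that
\begin{equation}\label{eq:duhamel}
P_tf_o(x)\ge f_o(x)+H_t(x)\qquad\text{for all $x\in U\setminus Z_t$}\,,
\end{equation}
where $Z_t\subset U$ is a Borel null set. Both sides are continuous in $o$ and
$u(X)$ is separable, so one set $Z_t$ serves for every $o\in u(X)$.
\smallskip

\textbf{Step 2.} Define $D_t:=\frac12(V_t-H_t)^+$ on $U\setminus Z_t$,
$D_t:=\infty$ on $Z_t$, and $D_t:=0$ outside $U$. By Lemma \ref{lem:var} and the
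convergence $H_t/t\to2\en$ in $L^1(U)$, we have $\|D_t\|_{L^1}=o(t)$.

It suffices to prove \eqref{eq:step} for $x,y\in U\setminus Z_t$. By
\eqref{eq:resh},
\[
F^2(x,y')+F^2(y,x')\le F^2(x,x')+F^2(y,y')+2F(x,y)F(x',y')\,.
\]
We integrate with respect to $\di\Pi(x',y')$ and obtain
\[
P_tf_{u(x)}(y)+P_tf_{u(y)}(x)\le V_t(x)+V_t(y)+2F(x,y)\int F\di\Pi\,.
\]
By \eqref{eq:duhamel}, the left-hand side is at least
$2F(x,y)^2+H_t(x)+H_t(y)$.
\end{proof}

\section{The propagation theorem}

We now prove a local version of \eqref{eq:introprop}. As $u$ is not yet known to
be continuous, we work on its set of Lebesgue points
\[
G:=\Big\{x\in X:\ \lim_{s\to0}\fint_{B_s(x)}F(x,\cdot)\di\meas=0\Big\}\,.
\]
This set has full measure, by the Lebesgue differentiation theorem and the
separability of $u(X)$. In particular it is dense. Fix
$\theta_0=\theta_0(K,N)\in(0,1]$ such that
\[
e^{|K|\theta_0}\le2\,,\qquad C_0\theta_0^2\le1/2\,.
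\]

\begin{theorem}\label{thm:prop}
Let $z\in G$, $\rho\in(0,1]$ and $r>0$ satisfy $B_{3\rho+2r}(z)\subset U$. Let
$a,b:X\to[0,\infty)$ be bounded Borel functions and let $M\ge0$. Assume that,
for all $x\in G\cap B_{3\rho}(z)$ and $y\in G$,
\[
F(x,y)\le a(x)+b(y)\ \text{ if $\dist(x,y)<r$}\,,\qquad
F(x,y)\le M\ \text{ if $\dist(x,y)<2r$}\,.
\]
Then, for $0<T\le\theta_0\rho^2$ and all $y\in G$ with $\dist(z,y)<e^{KT}r$,
\begin{equation}\label{eq:prop}
F(z,y)\le P_Ta(z)+P_Tb(y)+2C_0M\,T^2/\rho^4\,.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} To localize, we add a barrier to $a$. Let
$A:=a+2M\one_{X\setminus B_\rho(z)}$. If $x\notin B_{2\rho}(z)$, then
$B_\rho(x)$ is disjoint from $B_\rho(z)$. Hence \eqref{eq:tail} gives
\begin{equation}\label{eq:barrier}
P_sA(x)\ge M\qquad\text{for $x\notin B_{2\rho}(z)$ and $0<s\le T$}\,.
\end{equation}

\textbf{Step 2.} Fix $\eps>0$ and an integer $j\ge1$. Set $t:=T/j$ and
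$\sigma:=C_0\Lambda t^2/\rho^4$. Define
\[
a_0:=A\,,\quad b_0:=b\,,\qquad
a_{i+1}:=P_ta_i+D_t/\eps\,,\quad b_{i+1}:=P_tb_i+D_t/\eps\,.
\]
We claim that, for $i=0,\dots,j$,
\begin{equation}\label{eq:ind}
F(x,y)\le a_i(x)+b_i(y)+\eps+i\sigma
\quad\text{if $x\in G\cap B_{3\rho}(z)$, $y\in G$, $\dist(x,y)<e^{Kit}r$}\,.
\end{equation}
For $i=0$ this follows from the assumption. Suppose that it holds for some
$i<j$, and let $x,y$ be a pair as in \eqref{eq:ind} for the index $i+1$. Then
$\dist(x,y)<2r$, so $x,y\in U$.

If $F(x,y)\le\eps$, there is nothing to prove. If $x\notin B_{2\rho}(z)$, then
\eqref{eq:barrier} gives
\[
F(x,y)\le M\le P_{(i+1)t}A(x)\le a_{i+1}(x)\,.
\]
In the remaining case, let $\Pi$ be the coupling given by (C). Its marginals are
absolutely continuous, so $\Pi$-a.e. pair $(x',y')$ lies in $G\times G$ and
satisfies $\dist(x',y')<e^{Kit}r$. Thus \eqref{eq:ind} applies to $(x',y')$
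unless $x'\notin B_{3\rho}(z)$. Since $x\in B_{2\rho}(z)$, this event has
probability at most $C_0t^2/\rho^4$ by \eqref{eq:tail}, and on it we use
$F\le\Lambda$. Therefore
\[
\int F\di\Pi\le P_ta_i(x)+P_tb_i(y)+\eps+(i+1)\sigma\,.
\]
Dividing \eqref{eq:step} by $F(x,y)>\eps$, we get
\[
F(x,y)\le\int F\di\Pi+\frac{D_t(x)+D_t(y)}{\eps}
\le a_{i+1}(x)+b_{i+1}(y)+\eps+(i+1)\sigma\,.
\]
This proves the claim.
\smallskip

\textbf{Step 3.} We have $a_j=P_TA+\Sigma_j$ and $b_j=P_Tb+\Sigma_j$, where
\[
\Sigma_j:=\frac1\eps\sum_{i=0}^{j-1}P_{it}D_t\,,\qquad
\|\Sigma_j\|_{L^1}\le\frac{j\,\|D_{T/j}\|_{L^1}}{\eps}\,.
\]
As $j\to\infty$, we have $j\sigma\to0$ and, by Proposition \ref{prop:step},
$j\|D_{T/j}\|_{L^1}\to0$. Choose $\eps=\eps_j\to0$ so slowly that
$\Sigma_j\to0$ in $L^1$. Along a subsequence, $\Sigma_j\to0$ outside a null set.
For all $x,y\in G$ outside that set, \eqref{eq:ind} with $i=j$ yields
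\begin{equation}\label{eq:limit}
F(x,y)\le P_TA(x)+P_Tb(y)
\qquad\text{if $x\in B_{3\rho}(z)$ and $\dist(x,y)<e^{KT}r$}\,.
\end{equation}

The right-hand side is continuous and the conditions on $(x,y)$ are open. So
\eqref{eq:limit} extends to all $x,y\in G$: average the inequality
$F(x,y)\le F(x,x')+F(x',y')+F(y',y)$ over $B_s(x)\times B_s(y)$ and let $s\to0$.
Finally take $x=z$, and note that $P_TA(z)\le P_Ta(z)+2C_0MT^2/\rho^4$ by
\eqref{eq:tail}.
\end{proof}

\section{Lipschitz continuity}

We need two elementary observations. First, $G$ is dense and $X$ is geodesic.
Hence two points of $G$ at distance less than $jr$ are joined by a \emph{chain}
in $G$ with $j$ steps of length less than $r$. The chain can be taken as close
as we wish to a geodesic between them.

Second, suppose that $\dist(x,y)<2r\le1$. The balls $B_{4r}(x)$ and $B_{4r}(y)$
both contain $B_{2r}(x)$ and are contained in $B_{6r}(x)$. By the triangle
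inequality, \eqref{eq:BG} and Cauchy--Schwarz,
\begin{equation}\label{eq:start}
F(x,y)\le\fint_{B_{2r}(x)}\big(F(x,\cdot)+F(y,\cdot)\big)\di\meas
\le C_1r\big(k_{4r}(x)+k_{4r}(y)\big)\,,
\end{equation}
with $C_1=C_1(K,N)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta:=N+1$ and $\delta(x):=R-\dist(x,q)$. For $0<r<R/16$ define
\[
S_r:=\sup\big\{\delta(x)^\beta F(x,y):\ x\in G\cap B_R(q),\ y\in G,\
\dist(x,y)<r\big\}\le\Lambda\,.
\]
The weight will let us absorb the last term of \eqref{eq:prop}, as is customary
in interior estimates.
\smallskip

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:absorb}
S_r\le(16r)^\beta\Lambda+CR^\beta\,r\fint_{B_R(q)}k_{4r}\di\meas+\frac12S_r\,.
\end{equation}
Let $z\in G\cap B_R(q)$ and $y\in G$ satisfy $\dist(z,y)<r$, and write
$\delta:=\delta(z)$. If $\delta\le16r$, then
$\delta^\beta F(z,y)\le(16r)^\beta\Lambda$.

Suppose that $\delta>16r$ and set $\rho:=\delta/12$. Then
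$B_{3\rho+4r}(z)\subset B_{\delta/2}(z)\subset B_R(q)$, and
$\delta(\cdot)>\delta/2$ on $B_{\delta/2}(z)$. If $x\in G\cap B_{3\rho}(z)$ and
$x'\in G$ satisfy $\dist(x,x')<4r$, a chain with four steps shows that
\[
F(x,x')\le M:=4(2/\delta)^\beta S_r\,.
\]
By this and \eqref{eq:start}, Theorem \ref{thm:prop} applies with $2r$ in place
of $r$ and with
\[
a=b:=C_1r\,k_{4r}\one_{B_R(q)}\,.
\]
Take $T:=\theta\rho^2$, where $\theta=\theta(K,N)\in(0,\theta_0]$ is so small
that $2^{\beta+3}C_0\theta^2\le1/2$. Since $\dist(z,y)<r\le2e^{KT}r$, we obtain
\[
F(z,y)\le P_Ta(z)+P_Ta(y)+\tfrac12\delta^{-\beta}S_r\,.
\]
For $x\in\{z,y\}$ we have $B_R(q)\subset B_{2R}(x)$. So \eqref{eq:gauss} and
\eqref{eq:BG} give
\[
P_Ta(x)\le\frac{C}{\meas(B_{\sqrt T}(x))}\int a\di\meas
\le C\Big(\frac R\delta\Big)^Nr\fint_{B_R(q)}k_{4r}\di\meas\,.
\]
Multiplying by $\delta^\beta$ and using $\delta\le R$, we get
\eqref{eq:absorb}.
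\smallskip

\textbf{Step 2.} Since $S_r<\infty$ and $\beta>1$, \eqref{eq:absorb} and
\eqref{eq:GT} imply
\[
\limsup_{r\to0}\frac{S_r}r\le CR^\beta\fint_{B_R(q)}\sqrt\en\di\meas
\le CR^\beta\fint_{B_R(q)}|\di u|\di\meas\,.
\]
Let $x,y\in G\cap B_{R/4}(q)$. A geodesic between them lies in $B_{R/2}(q)$,
where $\delta(\cdot)>R/2$. A chain with $\lfloor\dist(x,y)/r\rfloor+1$ steps
gives
\[
F(x,y)\le\big(\dist(x,y)+r\big)\Big(\frac2R\Big)^\beta\frac{S_r}r\,.
\]
Letting $r\to0$ proves \eqref{eq:main} for $x,y\in G\cap B_{R/4}(q)$. As $G$ has
full measure and $Y$ is complete, $u$ has a representative that satisfies
\eqref{eq:main} on all of $B_{R/4}(q)$. These continuous representatives agree
where the balls overlap, so they define a locally Lipschitz representative on
$\Omega$.
\end{proof}

\section{The Bochner inequality}

We now use the locally Lipschitz representative of $u$. Then $U\subset G$, and
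$u$ is $L$-Lipschitz on $U$ for some $L<\infty$. The first step below parallels
the way in which $W_\infty$ contraction yields $L^1$ gradient estimates for the
scalar heat flow \cite{Kuwada}.

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
The statement is local, so it is enough to prove it on $B_{R/2}(q)$.
\smallskip

\textbf{Step 1.} For $0<r<R/8$ and $x\in B_{5R/4}(q)$, let
$O_r(x):=\sup_{y\in B_r(x)}F(x,y)$. Set $O_r:=0$ elsewhere. These functions are
Borel, $0\le O_r\le Lr$, and
\[
\limsup_{r\to0}O_r/r=\ell:=\one_{B_{5R/4}(q)}\lip u\,.
\]
Let $z\in B_{R/2}(q)$ and $r<R/16$. We apply Theorem \ref{thm:prop} with
$\rho=R/4$, $a=O_r$, $b=0$ and $M=2Lr$. For $0<T\le\theta_0\rho^2$ it gives
\[
O_{e^{KT}r}(z)\le P_TO_r(z)+C'rT^2\,,\qquad C':=4C_0L/\rho^4\,.
\]
Divide by $r$ and let $r\to0$. By Fatou's lemma for upper limits,
\begin{equation}\label{eq:BE}
e^{KT}\ell\le P_T\ell+C'T^2\qquad\text{on $B_{R/2}(q)$}\,.
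\end{equation}

\textbf{Step 2.} It remains to differentiate \eqref{eq:BE} at $T=0$. For
$f,g\in L^2(X)$ set
\begin{align*}
\mathcal E_T(f,g)&:=\frac1T\int(f-P_Tf)\,g\di\meas\\
&=\frac1{2T}\iint\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,p_T(x,y)
\di\meas(x)\di\meas(y)\,.
\end{align*}
By the spectral theorem, $f\in W^{1,2}(X)$ if and only if $\mathcal E_T(f,f)$
stays bounded as $T\to0$. For $f,g\in W^{1,2}(X)$ we have
$\mathcal E_T(f,g)\to\int\nabla f\cdot\nabla g\di\meas$.

If $\varphi\ge0$ is bounded and supported in $B_{R/2}(q)$, then \eqref{eq:BE}
gives
\begin{equation}\label{eq:tested}
\limsup_{T\to0}\mathcal E_T(\ell,\varphi)\le-K\int\ell\varphi\di\meas\,.
\end{equation}
For $\zeta\in\Lip_c(B_{R/2}(q))$ we have the algebraic identity
\[
\big((\zeta\ell)(x)-(\zeta\ell)(y)\big)^2
=\big(\ell(x)-\ell(y)\big)\big((\zeta^2\ell)(x)-(\zeta^2\ell)(y)\big)
+\ell(x)\ell(y)\big(\zeta(x)-\zeta(y)\big)^2\,.
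\]
It shows that $\mathcal E_T(\zeta\ell,\zeta\ell)\le
\mathcal E_T(\ell,\zeta^2\ell)+L^2\mathcal E_T(\zeta,\zeta)$. The right-hand side
is bounded above as $T\to0$, by \eqref{eq:tested}. Hence
$\ell\in W^{1,2}_\loc(B_{R/2}(q))$.

Now let $\varphi\in\Lip_c(B_{R/2}(q))$ be non-negative, and choose $\zeta$ equal
to $1$ near $\supp\varphi$. By \eqref{eq:tail},
$\mathcal E_T((1-\zeta)\ell,\varphi)\to0$. Thus \eqref{eq:tested} becomes
\[
-\int\nabla\ell\cdot\nabla\varphi\di\meas\ge K\int\ell\varphi\di\meas\,,
\]
that is, $\Delta\ell\ge K\ell$. By density we may replace $\varphi$ with
$\ell\varphi$. This gives
\[
-\int\nabla\frac{\ell^2}2\cdot\nabla\varphi\di\meas
=-\int\nabla\ell\cdot\nabla(\ell\varphi)\di\meas
+\int|\nabla\ell|^2\varphi\di\meas
\ge\int\big(K\ell^2+|\nabla\ell|^2\big)\varphi\di\meas\,,
\]
which is \eqref{eq:bochner}.
\end{proof}

\end{document}
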